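\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill $\Box$\medskip}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rF}{\mathcal{F}}
\newcommand{\rH}{\mathcal{H}}
\newcommand{\rL}{\mathcal{L}}
\newcommand{\rN}{\mathcal{N}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{An Elementary Proof of the Central Limit Theorem\\ for Open Quantum Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A homogeneous Open Quantum Random Walk on $\ZZ^d$ whose internal channel has a unique invariant state obeys a strong law of large numbers and a Central Limit Theorem, with explicit drift and covariance. This theorem of Attal, Guillotin-Plantard and Sabot has been proved by martingale limit theory combined with a pathwise ergodic theorem, and also by spectral perturbation theory. We give a proof which uses none of these tools. We weight the Laplace transform of the position by a matrix polynomial of degree two, obtained by solving two linear equations. Up to a third order error, each step of the walk then multiplies the transform by the same number, just as for independent increments. Both limit theorems follow from this one estimate. Periodic channels, transient subspaces and degenerate covariances need no separate treatment. We also recover the theorems on measurement records and on block-diagonal walks.
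\end{abstract}

\tableofcontents

\section{Introduction}

Open Quantum Random Walks, introduced in \cite{APSS}, describe a particle on a lattice whose jumps are governed by an internal quantum state. Each jump modifies that state, so the increments of the position $X_n$ are in general neither independent nor Markovian. Attal, Guillotin-Plantard and Sabot proved that the long time behavior is nevertheless classical \cite[Theorem 5.2]{AGS}. If the channel $\rL$ acting on the internal state has a unique invariant state, then $X_n/n$ converges almost surely to a vector $m$, and $(X_n-nm)/\sqrt n$ is asymptotically Gaussian.

\smallskip
Two methods are available for this result. In \cite{AGS} a Poisson equation turns the centered position into a martingale plus a bounded term. The proof then calls on Azuma's inequality, on the Central Limit Theorem for martingales and, for the convergence of the conditional variances, on the pathwise ergodic theorem of K\"ummerer and Maassen \cite{K-M}.

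The other method, which goes back to Nagaev \cite{Nag} for Markov chains, follows the leading eigenvalue of a deformation of $\rL$. It was applied to mixing channels by Gu\c{t}\u{a} \cite{Gut} and to primitive ones by van Horssen and Gu\c{t}\u{a} \cite{H-G}. Carbone and Pautrat \cite{C-P} developed it for Open Quantum Random Walks. Carbone, Girotti and Melchor Hernandez \cite{CGM} extended it to arbitrary channels, using Perron--Frobenius theory, analytic perturbation theory, a study of the period and of the transient subspace, and Bryc's theorem \cite{Bry}. Among recent works, \cite{GKG} treats irreducible channels through their cyclic decomposition, and \cite{H-P} treats random environments, under hypotheses which make $\rL$ mixing in the homogeneous case.

\smallskip
The purpose of this article is to show that the textbook proof for independent variables gives the whole theorem, after one modification. If $S_n$ is a sum of independent copies of a bounded centered variable with variance $s$, then each step multiplies $\EE[e^{tS_n}]$ by $\exp(st^2/2+O(|t|^3))$. For a centered component $S_n$ of the quantum walk, with internal state $\rho_n$, we show that the same is true of
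$$
\EE\left[e^{tS_n}\,\Tr(\rho_nV_t)\right],\qquad\mbox{where}\quad V_t=I+tL+\frac{t^2}{2}\,K\,,
$$
for two suitable matrices $L$ and $K$. The only limit theorems we then need are those of the independent case: the continuity theorem for Laplace transforms, the Cram\'er--Wold device and the Borel--Cantelli lemma.

\smallskip
Several ingredients have a history. The matrix $L$ and the expression of the variance are those of \cite{AGS}. Adding two correctors to a test function is the perturbed test function method of Papanicolaou, Stroock and Varadhan \cite{PSV}. The closest earlier argument is the proof of \cite[Theorem 2]{Gut}. There the channel is mixing, its spectral gap provides an exact eigenvector of the deformed channel, and the equations for $L$ and $K$ arise on expanding this eigenvector. Our simplification is to do without the eigenvector. For real $t$ all the weights are positive, so the polynomial $V_t$ is enough. This removes the spectral theory and the mixing hypothesis, and it yields the almost sure convergence at the same time.

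\smallskip
The plan is the following. Section \ref{S:notations} fixes the notations and Section \ref{S:traj} defines the walk. Section \ref{S:CLT} contains the main theorem and its complete proof. Sections \ref{S:records} and \ref{S:block} deduce from it the two other limit theorems of \cite{AGS}.

\section{General Notations}\label{S:notations}

Throughout, $\rH$ is a finite dimensional complex Hilbert space. A \emph{state} is a positive operator on $\rH$ with trace $1$. The states form a compact convex set, and $|\Tr(\rho B)|\leq\|B\|$ for every state $\rho$ and every operator $B$.

We write $x\cdot y$ for the scalar product of $\RR^d$ and $e_1,\ldots,e_d$ for its canonical basis, and we set $e_{d+j}=-e_j$. Gaussian laws are allowed to be degenerate.

We use two classical criteria for convergence in law. The first is the \emph{continuity theorem for Laplace transforms} \cite{Cur}: if $Z_n$ and $Z$ are real random variables whose Laplace transforms are finite everywhere, and if $\EE[e^{\lambda Z_n}]\to\EE[e^{\lambda Z}]$ for all $\lambda\in\RR$, then $Z_n\to Z$ in law. The second is the \emph{Cram\'er--Wold device}: random vectors $Z_n$ converge in law to $Z$ as soon as $Z_n\cdot l\to Z\cdot l$ in law for all $l\in\RR^d$.

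\section{Open Quantum Random Walks and Their Trajectories}\label{S:traj}

A homogeneous nearest neighbor Open Quantum Random Walk on $\ZZ^d$ is specified by operators $A_1,\ldots,A_{2d}$ on $\rH$ such that $\sum_iA_i^*A_i=I$. They define a channel and its adjoint,
$$
\rL(\rho)=\sum_{i=1}^{2d}A_i\,\rho\,A_i^*\,,\qquad \rL^*(B)=\sum_{i=1}^{2d}A_i^*\,B\,A_i\,.
$$
The map $\rL$ sends states to states, and $\rL^*(I)=I$.

The \emph{quantum trajectory} of the walk is the Markov chain $(\rho_n,X_n)_{n\geq0}$, made of a state and a point of $\ZZ^d$, which moves from $(\rho,x)$ to
$$
\left(\frac{A_i\,\rho\,A_i^*}{\Tr(A_i\,\rho\,A_i^*)}\,,\ x+e_i\right)\quad\mbox{with probability}\quad\Tr(A_i\,\rho\,A_i^*)\,.
$$
The initial value $(\rho_0,X_0)$ is arbitrary and may be random. Let $(\rF_n)$ be the natural filtration of the chain.

The probability of each jump cancels the normalization of the new state. Hence, for every function $g$ and every operator $B$,
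\begin{equation}\label{E:step}
\EE\left[g(X_{n+1}-X_n)\,\Tr(\rho_{n+1}B)\,\big\vert\,\rF_n\right]=\Tr\Big(\rho_n\sum_{i=1}^{2d}g(e_i)\,A_i^*\,B\,A_i\Big)\,.
\end{equation}
A jump of probability $0$ has $A_i\rho_nA_i^*=0$, so it contributes to neither side.

\section{The Central Limit Theorem}\label{S:CLT}

\subsection{The Main Theorem}

Our only hypothesis is that of \cite{AGS}.

\medskip\noindent
\ \ (H1)\ \ \emph{The channel $\rL$ has exactly one invariant state $\rho_\infty$.}

\begin{lemma}\label{L:linear}
If $B$ is self-adjoint and $\Tr(\rho_\infty B)=0$, then the equation $Y-\rL^*(Y)=B$ has a self-adjoint solution. Any two solutions differ by a multiple of $I$.
\end{lemma}

\begin{proof}
Suppose that $\rL^*(Y)=Y$ and let $\rho$ be a state. The states $\bar\rho_n=\frac1n\sum_{k=0}^{n-1}\rL^k(\rho)$ satisfy
$$
\Tr(\bar\rho_nY)=\Tr(\rho Y)\qquad\mbox{and}\qquad\rL(\bar\rho_n)-\bar\rho_n=\frac{\rL^n(\rho)-\rho}{n}\longrightarrow0\,.
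$$
By compactness they have a limit point, which is invariant and thus equal to $\rho_\infty$. So $\Tr(\rho Y)=\Tr(\rho_\infty Y)$ for every state $\rho$, which means that $Y$ is a multiple of $I$.

On the real space of self-adjoint operators, the map $Y\mapsto Y-\rL^*(Y)$ therefore has kernel $\RR I$, and its range is a hyperplane. As $\rho_\infty$ is invariant, this range lies in the hyperplane $\{B\,;\ \Tr(\rho_\infty B)=0\}$. The two must coincide.
\end{proof}

We set $\tau_i=A_i\,\rho_\infty A_i^*$ and define the drift by
$$
\boxed{\ \ m=\sum_{i=1}^{2d}\Tr(\tau_i)\,e_i\,.\ \ }
$$
For $j=1,\ldots,d$ we have $m_j=\Tr(\tau_j-\tau_{j+d})$, so the lemma provides a self-adjoint solution of
\begin{equation}\label{E:Lj}
\boxed{\ \ L_j-\rL^*(L_j)=A_j^*A_j-A_{j+d}^*A_{j+d}-m_j\,I\,.\ \ }
\end{equation}
Adding a multiple of $I$ to $L_j$ does not change the matrix $C$ below, so the choice of the solution is irrelevant.

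\begin{theorem}\label{T:main}
Assume (H1). For every initial condition, $X_n/n$ converges almost surely to $m$, and $(X_n-nm)/\sqrt n$ converges in law to $\rN(0,C)$, where
$$
\boxed{\ \
\begin{aligned}
C_{ij}={}&\delta_{ij}\Tr(\tau_i+\tau_{i+d})-m_im_j\\
&+\Tr\big((\tau_i-\tau_{i+d})L_j\big)+\Tr\big((\tau_j-\tau_{j+d})L_i\big)\\
&-m_i\Tr(\rho_\infty L_j)-m_j\Tr(\rho_\infty L_i)\,.
\end{aligned}\ \ }
$$
\end{theorem}

\begin{proof}
Fix $l\in\RR^d$ and put
$$
S_n=(X_n-X_0-nm)\cdot l\,,\qquad y_i=(e_i-m)\cdot l\,,\qquad L=\sum_{j=1}^dl_jL_j\,.
$$
A jump along $e_i$ adds $y_i$ to $S_n$, and \eqref{E:Lj} gives
\begin{equation}\label{E:L}
L-\rL^*(L)=\sum_{i=1}^{2d}y_i\,A_i^*A_i\,.
\end{equation}

\emph{The first step is to construct the weight.} Let
$$
\Gamma=\sum_{i=1}^{2d}A_i^*\left(y_i^2\,I+2y_i\,L\right)A_i\,,\qquad s=\Tr(\rho_\infty\Gamma)\,.
$$
By Lemma \ref{L:linear} there is a self-adjoint $K$ such that
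\begin{equation}\label{E:K}
K-\rL^*(K)=\Gamma-sI\,.
\end{equation}
For real $t$, put $V_t=I+tL+\frac{t^2}2K$. Expanding the exponentials near $t=0$, and then using \eqref{E:L} and \eqref{E:K}, we get
\begin{align}
\sum_ie^{ty_i}A_i^*V_tA_i
&=I+t\Big(\rL^*(L)+\sum_iy_iA_i^*A_i\Big)+\frac{t^2}2\big(\rL^*(K)+\Gamma\big)+O(|t|^3)\nonumber\\
&=V_t+\frac{st^2}2\,I+O(|t|^3)\,.\label{E:key}
\end{align}

\emph{The second step is to estimate the Laplace transform.} From now on $|t|$ is small, and each $O(\cdot)$ is bounded with a deterministic constant which does not depend on $n$. Put $W_n=\Tr(\rho_nV_t)$. Since $\rho_n$ is a state, $W_n=1+O(|t|)$; in particular $W_n>0$. By \eqref{E:step} and \eqref{E:key},
\begin{align*}
\EE\left[e^{tS_{n+1}}W_{n+1}\,\big\vert\,\rF_n\right]
&=e^{tS_n}\Big(W_n+\frac{st^2}2+O(|t|^3)\Big)\\
&=e^{tS_n}\,W_n\,\exp\Big(\frac{st^2}2+O(|t|^3)\Big)\,,
\end{align*}
where the second line uses $1/W_n=1+O(|t|)$. The variable $e^{tS_n}W_n$ is positive and bounded, so taking expectations gives
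$$
\EE\left[e^{tS_{n+1}}W_{n+1}\right]=\EE\left[e^{tS_n}W_n\right]\,\exp\Big(\frac{st^2}2+O(|t|^3)\Big)\,.
$$
We iterate this relation, starting from $S_0=0$. Removing the weights $W_0$ and $W_n$ costs a factor $1+O(|t|)$, and we obtain
\begin{equation}\label{E:laplace}
\EE\left[e^{tS_n}\right]=\exp\Big(\frac{nst^2}2+O\big(|t|+n|t|^3\big)\Big)\,.
\end{equation}

\emph{The third step is to pass to the limit.} Taking $t=\lambda/\sqrt n$ in \eqref{E:laplace} gives
$$
\EE\left[e^{\lambda S_n/\sqrt n}\right]\longrightarrow e^{s\lambda^2/2}\qquad\mbox{for all }\lambda\in\RR\,.
$$
In particular $\EE[\cosh(S_n/\sqrt n)]\to e^{s/2}$, which forces $s\geq0$. By the continuity theorem, $S_n/\sqrt n$ converges in law to $\rN(0,s)$. Moreover, for $\varepsilon>0$, Markov's inequality gives
$$
\PP\left[\,|S_n|\geq\varepsilon n\,\right]\leq\frac{\EE\left[\cosh(S_n/\sqrt n)\right]}{\cosh(\varepsilon\sqrt n)}\,.
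$$
The numerator is bounded, so these probabilities are summable. By the Borel--Cantelli lemma, $S_n/n\to0$ almost surely.

\smallskip
\emph{The last step is to read off the covariance.} Using $\sum_i\tau_i=\rho_\infty$ and the definition of $m$, we have
\begin{align*}
s&=\sum_iy_i^2\Tr(\tau_i)+2\sum_iy_i\Tr(\tau_iL)\\
&=\sum_i(e_i\cdot l)^2\Tr(\tau_i)-(m\cdot l)^2+2\sum_i(e_i\cdot l)\Tr(\tau_iL)-2(m\cdot l)\Tr(\rho_\infty L)\,.
\end{align*}
As $e_j\cdot l=l_j=-e_{j+d}\cdot l$ and $L=\sum_jl_jL_j$, this is $\sum_{i,j=1}^dC_{ij}\,l_il_j$. Finally, $l$ is arbitrary and $X_0/\sqrt n\to0$ almost surely. The Cram\'er--Wold device gives the convergence in law, and the choices $l=e_1,\ldots,e_d$ give the law of large numbers.
\end{proof}

Observe that (H1) served only to solve \eqref{E:Lj} and \eqref{E:K}. The other eigenvalues of $\rL$ and the support of $\rho_\infty$ never appeared, and we never divided by $s$. This is why the periodic, reducible and degenerate cases need no extra argument.

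\subsection{An Example}

The weight is easy to compute in practice. Consider the walk on $\ZZ$ with
$$
A_1=\frac1{\sqrt3}\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad A_2=\frac1{\sqrt3}\begin{pmatrix}1&1\\0&1\end{pmatrix},
$$
which is studied in \cite{AGS}. Here $\rho_\infty=I/2$ and $m=0$. For $l=1$ we find
$$
L=\frac13\begin{pmatrix}5&-1\\-1&0\end{pmatrix},\qquad\Gamma=\frac19\begin{pmatrix}13&-10\\-10&3\end{pmatrix},\qquad K=\frac53\,L\,.
$$
Thus $V_t=I+(t+\frac56t^2)L$, and we recover the variance $s=8/9$.

\section{Application to Quantum Measurement Records}\label{S:records}

A repeated measurement with $d$ outcomes is described by operators $M_1,\ldots,M_d$ with $\sum_iM_i^*M_i=I$. In the state $\rho$, the outcome $i$ has probability $\Tr(M_i\rho M_i^*)$ and leaves the system in the state proportional to $M_i\rho M_i^*$. Let $N_n\in\ZZ^d$ count the occurrences of each outcome up to time $n$. As observed in \cite{AGS}, this is the walk with $A_i=M_i$ and $A_{i+d}=0$. Theorem \ref{T:main} therefore contains \cite[Theorem 6.2]{AGS}.

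\begin{theorem}\label{T:records}
Suppose that $\rho\mapsto\sum_iM_i\rho M_i^*$ has a unique invariant state $\rho_\infty$, and let $m_i=\Tr(M_i\rho_\infty M_i^*)$. Then $N_n/n\to m$ almost surely, and $(N_n-nm)/\sqrt n$ converges in law to $\rN(0,C)$. Here $C$ is the matrix of Theorem \ref{T:main} for $A_i=M_i$ and $A_{i+d}=0$.
\end{theorem}

\section{The Block-Diagonal Case}\label{S:block}

For completeness we also derive \cite[Theorem 7.3]{AGS}. As in that article, the blocks are told apart by the frequencies of the jumps. The hypotheses are the following.

\smallskip\noindent
(H1') There is an orthogonal decomposition $\rH=E_1\oplus\cdots\oplus E_N$ whose projectors $P_j$ commute with all the $A_i$.

\smallskip\noindent
(H2) The walk restricted to each $E_j$ satisfies (H1), with invariant state $\rho_\infty^{(j)}$.

\smallskip\noindent
(H3) The vectors $q^{(j)}=\big(\Tr(A_i\,\rho_\infty^{(j)}A_i^*)\big)_{1\leq i\leq2d}$ are pairwise distinct.

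\smallskip
Let $m^{(j)}$ and $C^{(j)}$ be the drift and covariance of the walk restricted to $E_j$. Fix an initial condition $(\rho,x)$ and put $p_n^{(j)}=\Tr(P_j\rho_n)$.

\begin{theorem}
Under (H1'), (H2) and (H3), each $p_n^{(j)}$ converges almost surely to a limit $p_\infty^{(j)}\in\{0,1\}$, which equals $1$ with probability $p_0^{(j)}$.

If $p_0^{(j)}>0$ then, conditionally on $p_\infty^{(j)}=1$, the process $(P_j\rho_nP_j/p_n^{(j)},X_n)$ is a quantum trajectory of the walk restricted to $E_j$, and $(X_n-nm^{(j)})/\sqrt n$ converges in law to $\rN(0,C^{(j)})$.
\end{theorem}

\begin{proof}
We regard $\PP$ as the law of the sequence of jumps. For a word $w=(i_1,\ldots,i_n)$ put $A_w=A_{i_n}\cdots A_{i_1}$. The first $n$ jumps form $w$ with probability $\PP[w]=\Tr(A_w\rho A_w^*)$, and in that case $\rho_n=A_w\rho A_w^*/\PP[w]$. By (H1'),
\begin{equation}\label{E:block}
\PP[w]\ P_j\rho_nP_j=A_w\,(P_j\rho P_j)\,A_w^*\,.
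\end{equation}
If $p_0^{(j)}=0$ then $p_n^{(j)}=0$ for all $n$, and we discard this index. Otherwise, let $\PP^{(j)}$ be the law of the jumps of the restricted walk started from $P_j\rho P_j/p_0^{(j)}$. By \eqref{E:block}, the state of that walk after the jumps $w$ is $P_j\rho_nP_j/p_n^{(j)}$, and
\begin{equation}\label{E:bayes}
p_n^{(j)}\,\PP[w]=p_0^{(j)}\,\PP^{(j)}[w]\,.
\end{equation}
Summing over $j$ gives $\PP=\sum_jp_0^{(j)}\,\PP^{(j)}$.

Let $\Omega_j$ be the event that the frequencies of the $2d$ jumps converge to $q^{(j)}$. These events are disjoint by (H3), and $\PP^{(j)}[\Omega_j]=1$ by Theorem \ref{T:records}. Hence $\PP[\Omega_j]=p_0^{(j)}$ and $\PP[\,\cdot\,\vert\,\Omega_j]=\PP^{(j)}$. Now \eqref{E:bayes} says that $p_n^{(j)}=\PP[\Omega_j\,\vert\,\rF_n]$, which converges almost surely to the indicator of $\Omega_j$ by L\'evy's zero-one law. The last assertion is Theorem \ref{T:main}, applied under $\PP^{(j)}$.
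\end{proof}

\end{document}
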